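\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tmax}{\overline{\mathrm{tw}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Legendrian fibres in tight contact circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to isotopy the Legendrian and transverse links made of fibres, in every tight contact structure on a circle bundle over a closed oriented surface of positive genus. The case of knots in $T^3$ is Ghiggini's classification of linear curves. The answer is encoded by a graph, which is finite except for one contact structure in each genus. For that structure it is an infinite tree, and there are infinitely many non-isotopic Legendrian fibres, and transverse fibres, with the same classical invariants.
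\end{abstract}

\section{Introduction}

Legendrian knots isotopic to a fibre have a central place in the contact topology of circle bundles: their maximal twisting number organises the classification of tight contact structures by Giroux \cite{Gi01} and Honda \cite{H2}. The knots themselves are less well understood.

After the work of Eliashberg and Fraser on unknots \cite{EF} and of Etnyre and Honda on torus knots \cite{EH}, Ghiggini classified the linear Legendrian curves in the tight structures on $T^3$ \cite{Gh}. These are the fibres of the projections $T^3\to T^2$. For other bundles, the closest result we know is Massot's \cite{Ma}, which also covers Seifert manifolds. It shows that the fibre of maximal twisting is unique when that twisting is less than $-1$, or is $-1$ and the Euler number is $2g-2$, where $g$ is the genus of the base. Contact structures tangent to the fibres are also studied in \cite{Gi01,GM}.

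In this article we treat every tight structure, virtually overtwisted or not, on every circle bundle over a closed oriented surface of genus $g\geq1$, and links with any number of components. Ghiggini's two main theorems are the case of genus one, Euler number zero and one component. For links there is one further invariant, a cyclic order, similar to the one found for helix links \cite{Tr} and torus links \cite{DET}.

The case of $T^3$ suggests that Legendrian fibres can always be read off from a dividing set on the base. This is false for exactly one contact structure in each genus, a non-fillable structure discovered by Honda \cite{H2,LS}. There the Legendrian fibres are classified by a tree of infinite valence. By contrast, a knot type in the tight $S^3$ has only finitely many Legendrian representatives with a given Thurston-Bennequin invariant \cite{CGH}.

We use the scheme of \cite{EH,Gh}: find the maximal representatives, destabilise the others, and decide when stabilisations agree. For universally tight structures of twisting zero we adapt Ghiggini's transport of Legendrian divides and his use of coverings. The remaining cases need a different argument. We assemble the Legendrian fibres into a simplicial complex, filter it by the twisting number, and study it with the normal forms of Giroux and Honda. We do not treat bases which are spheres, non-orientable surfaces or orbifolds.

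\section{Statement of results}

Let $\pi\colon M\to\Sigma$ be an oriented circle bundle over a closed connected oriented surface of genus $g\geq 1$. The sign of its Euler number $e$ is chosen so that $e=2g-2$ for the bundle of cooriented contact elements with its contact orientation. Throughout, $\xi$ is a positive, cooriented, tight contact structure on $M$.

\begin{dfn}
A collection of subsets of $M$ is {\em vertical} if a single isotopy of $M$ carries each of them to a union of fibres. A {\em fibre link} is an ordered vertical link, oriented like the fibres. A {\em Legendrian fibre} is a Legendrian fibre link with one component. Two disjoint fibre links are {\em parallel} if their union is a fibre link.
\end{dfn}

A Legendrian fibre has a twisting number $\tw$ and a rotation number $r$, recalled in Section \ref{classical}. We write $\tmax$ for the supremum of $\tw$, and call a Legendrian fibre {\em maximal} if it attains it. We put $S^{a,b}=S_+^aS_-^b$, where $S_\pm$ are the two stabilisations. The word ``stabilisation'' covers any $a,b\geq0$; a {\em simple} one has $a+b=1$. Isotopies of Legendrian links are Legendrian and respect the order of the components.

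\begin{dfn}
The graph $G(\xi)$ has an edge for each isotopy class of maximal Legendrian fibres, and a vertex for each class with $\tw=\tmax-1$. The edge $F$ joins $S_+F$ to $S_-F$.
\end{dfn}

\begin{theorem}\label{knots}
Every Legendrian fibre is isotopic to $S^{a,b}F$ for some maximal $F$, and all maximal fibres have the same rotation number. For $F,F'$ maximal, $S^{a,b}F$ and $S^{a',b'}F'$ are isotopic if and only if $(a,b)=(a',b')$ and one of the following holds:
\begin{enumerate}
\item $a=b=0$, and $F,F'$ are the same edge of $G(\xi)$;
\item $a=0<b$, and $S_-F$, $S_-F'$ are the same vertex;
\item $b=0<a$, and $S_+F$, $S_+F'$ are the same vertex;
\item $a>0$ and $b>0$.
\end{enumerate}
\end{theorem}

If $\tmax\geq0$, then after an isotopy $\xi$ is invariant under the circle action (see Lemma \ref{action}). The points $p\in\Sigma$ whose fibre $K_p$ is Legendrian form a non-empty multicurve $\Gamma$, and we call the $K_p$ {\em Legendrian orbits}. The curve $\Gamma$ divides $\Sigma$ into $\Sigma_+$ and $\Sigma_-$, over which the fibres are positively and negatively transverse to $\xi$.

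\begin{dfn}
We call $\xi$ {\em exceptional} if $\tmax\geq0$, $e=2g$, and $\Gamma$ is a single contractible circle.
\end{dfn}

For each $g\geq1$ there is exactly one exceptional tight structure up to isotopy \cite{H2,LS}.

\begin{theorem}\label{graph}
\begin{enumerate}
\item If $\tmax<0$, then $G(\xi)$ is a single edge.
\item If $\tmax\geq0$ and $\xi$ is not exceptional, then $\tmax=0$ and $G(\xi)$ is the dual graph of $\Gamma$. The edge $K_p$ corresponds to the component of $\Gamma$ through $p$, and the vertex $S_\mp K_p$ to the adjacent component of $\Sigma_\pm$.
\item If $\xi$ is exceptional, then $\tmax=1$ and $G(\xi)$ is a tree in which every vertex has countably infinite valence.
\end{enumerate}
\end{theorem}

A {\em multiple copy} of a Legendrian knot consists of the knot and successive small Reeb push-offs, labelled in any order. The order of the push-offs gives a cyclic order on its components.

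\begin{theorem}\label{links}
Every Legendrian fibre link is isotopic to a stabilisation of one of the following:
\begin{enumerate}
\item if $\tmax<0$, the unique link whose components are all maximal;
\item if $\tmax=0$, a link of Legendrian orbits;
\item if $\tmax=1$, a multiple copy of a fibre of twisting $0$, or a maximal fibre together with vertical rulings on the boundary of its standard neighbourhood.
\end{enumerate}
In particular, mutually isotopic components of twisting $0$ form a multiple copy. Two Legendrian fibre links are isotopic if and only if corresponding components are isotopic as knots, and these multiple copies have the same cyclic orders.
\end{theorem}

Transverse isotopy classes are Legendrian isotopy classes modulo negative stabilisation \cite[Theorem 2.10]{EH}. Hence the three theorems give the following, where the self-linking number of the push-off of $K$ is $\tw(K)-r(K)$.

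\begin{cor}
A positively transverse fibre link is determined by the transverse isotopy classes of its components. The transverse fibres of maximal self-linking number correspond bijectively to the vertices $S_-F$ of $G(\xi)$, and all others are determined by their self-linking number. For exceptional $\xi$ there are infinitely many transverse fibres of maximal self-linking number.
\end{cor}

For $T^3$ with $\xi_n=\ker(\sin(2\pi nz)dx+\cos(2\pi nz)dy)$ and fibres of direction $(c_1,c_2,c_3)$, we have $\tmax=-n|c_3|$. The graph is an edge if $c_3\neq0$ and a cycle of length $2n$ if $c_3=0$. This recovers \cite{Gh}, and Theorem \ref{links} classifies all links of parallel linear curves.

\section{Classical invariants}\label{classical}

A smooth isotopy transports the framing given by $\pi$ to any Legendrian fibre $K$. The result does not depend on the isotopy. Indeed, in the cover $\R^2\times S^1$ of $M$, it is the framing whose push-off is homologous, in the complement of a lift of $K$, to a distant fibre (compare \cite[Lemma 3.2]{Gh}). We let $\tw(K)$ be the twisting of $\xi$ relative to it.

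To define $r(K)$, trivialise $\xi$ along one fibre and transport the trivialisation along a homotopy to $K$. Two homotopies differ in homology by a sum of vertical tori, on which the Euler class of $\xi$ vanishes by Eliashberg's inequality \cite{El}. So $r$ is well defined up to a constant independent of $K$. We have $\tw(S_\pm K)=\tw(K)-1$ and $r(S_\pm K)=r(K)\pm1$.

\begin{theorem}[{\cite[Theorem 7.6]{Ka}}]\label{kanda}
The maximal twisting number of a linear Legendrian curve of direction $(c_1,c_2,c_3)$ in $(T^3,\xi_n)$ is $-n|c_3|$.
\end{theorem}

If $\xi$ is tangent to the fibres and they have twisting $-m$, every compact part of the cover $\R^2\times S^1$ embeds in $(T^3,\xi_m)$ with fibres in the $z$-direction. Hence $\tmax=-m$ in that case.

We use convex surface theory as in \cite{Gi91,H1}, and write $N(K)$ for a small standard neighbourhood of $K$. The torus $\partial N(K)$ carries Legendrian fibres of twisting $-|\tw(K)|$, parallel to $K$. They are isotopic to $K$ if $\tw(K)\leq0$. If $\tw(K)=1$ they are isotopic to $S_+S_-K$.

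\begin{lemma}\label{annulus}
Let $A$ be a convex vertical annulus between Legendrian fibres $K,K'$, with $\tw(K)<0$ and $\tw(K)\leq\tw(K')\leq0$. After a perturbation, either $A$ carries a Legendrian fibre of which $K$ is a simple stabilisation, or $\tw(K)=\tw(K')$ and $A$ is ruled by Legendrian fibres.
\end{lemma}

\begin{proof}
A boundary parallel dividing arc on $K$ gives the first case by Legendrian realisation. If there is none, all dividing curves cross $A$, and Giroux flexibility gives the second.
\end{proof}

\section{Tubes and regions}

A {\em region} is a compact vertical submanifold of codimension zero with convex boundary. A {\em tube} is a region which is a solid torus. A collection is {\em vertical in} a region if an isotopy of that region makes it a collection of unions of fibres.

We first record a two-parameter form of Colin's isotopy discretisation \cite{Co,H3}. Let $\mathcal E$ be a component of the space of surfaces of one of three kinds:
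\begin{enumerate}
\item vertical tori over non-separating curves;
\item vertical annuli over non-separating arcs in a region, with boundary on fibres in two fixed thin strips;
\item meridian discs in a tube, or meridional annuli in a thickened torus, with boundary on rulings.
\end{enumerate}
Call $\mathcal S\subset\mathcal E$ {\em dense} if every collar of a member of $\mathcal E$ contains a parallel member of $\mathcal S$. Let $X(\mathcal S)$ be the complex whose simplices are the finite sets of disjoint members of $\mathcal S$.

\begin{lemma}\label{discrete}
If $\mathcal S$ is dense, then $X(\mathcal S)$ is connected. For the first two kinds it is simply connected.
\end{lemma}

\begin{proof}
Given a path or disc of surfaces $B_x$, choose a continuous family of thin collars, each containing three disjoint slabs which miss $B_x$. Take a fine barycentric subdivision of the parameter space, with its usual colouring by at most three colours. At a vertex $x$ of colour $i$ choose a member of $\mathcal S$ in the $i$-th slab. Adjacent vertices receive disjoint surfaces. For paths, this proves connectedness.

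A loop $B_0,\dots,B_q=B_0$ in $X(\mathcal S)$ gives a loop in $\mathcal E$, by crossing the product regions between consecutive terms. By \cite[Theorem 1(a)]{Ha}, $\mathcal E$ is simply connected, except for tori when $g=1$, where $\pi_1\mathcal E$ is generated by the loop of parallel tori. In that case we cancel this class by inserting detours $B_0,B',B_0$ which cross the two different product regions between $B_0$ and $B'$.

Now apply the construction to a disc bounding the loop. The surface chosen at $B_j$ misses $B_{j-1}$, $B_j$ and $B_{j+1}$. The one chosen half way from $B_j$ to $B_{j+1}$ misses both of these, and the intermediate ones miss the farther of the two. So the boundary of the resulting disc in $X(\mathcal S)$ is homotopic to the given loop.
\end{proof}

Let $W$ be a tube with meridian $\mu$ and fibre $f$. The dividing set of $\partial W$ has total class $\pm2(kf-m\mu)$ with $m\geq0$, and we call $s=-m/k$ the {\em slope}. Signs are chosen so that $N(K)$ has slope $\tw(K)$. Vertical rulings of $\partial W$ have twisting $-m$, and tightness gives $k\neq0$. We use the following consequences of the classification on solid tori and thickened tori \cite{Gi00,H1}.
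\begin{itemize}
\item Every Legendrian core $K$ is a stabilisation of a core of twisting $\lfloor s\rfloor$. Every rational slope in $[\tw(K),s]$ occurs on a convex torus between $\partial N(K)$ and $\partial W$.
\item Removing a bypass from $W$ either keeps the slope or replaces it by a smaller Farey neighbour. The second case requires two dividing curves. So the new slope is at least $\lceil s\rceil-1$.
\item Removing a bypass attached along a meridional ruling lowers $|k|$.
\end{itemize}

\begin{lemma}\label{meridian}
Let $W$ be a tube with $|k|\geq2$, and let $V,V'\subset W$ be standard neighbourhoods of Legendrian cores. There are tubes $W_1\supset V,\ W_2,\dots,\ W_q\supset V'$, each obtained from $W$ by removing a meridional bypass, such that $W_i\cap W_{i+1}$ contains a tube $W_i'$ obtained from either one by removing a further bypass. If $V$ and $V'$ have a common Legendrian core $K$, all these tubes can be chosen to contain $K$.
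\end{lemma}

\begin{proof}
A convex meridional annulus from $\partial W$ to $\partial V$ has a boundary parallel arc on $\partial W$, because $|k|\geq2$. Extend it to a convex meridian disc, or to an annulus ending on $\partial N(K)$. Do the same for $V'$. By Lemma \ref{discrete}, the two surfaces are joined by a sequence of convex ones in which consecutive terms are disjoint. Each has a boundary parallel arc on $\partial W$, hence a bypass, and consecutive bypasses are disjoint. Remove one of them to get $W_i$, and two consecutive ones to get $W_i'$.
\end{proof}

\begin{lemma}\label{cores}
Let $W$ be a tube of slope $s$, and let $j=\lfloor s\rfloor$. If $s\notin\Z$ or $|k|=1$, all cores of twisting $j$ are isotopic in $W$. In general, any two are joined by a sequence of such cores in which consecutive terms have a common simple stabilisation.
\end{lemma}

\begin{proof}
Suppose first that $\partial W$ has two dividing curves and $s=j$ or $s=j+1/l$ with $l\geq2$. The complement of a core of twisting $j$ is an invariant layer or a basic slice, whose sign is fixed by the relative Euler class of $W$. So two such cores differ by a contactomorphism fixing $\partial W$. Here $W$ is universally tight with two dividing curves, and the contact mapping class group of such a solid torus, relative to the boundary, is trivial \cite[Theorem 3.1]{Mi}. The cores are therefore isotopic.

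In the other cases we use Lemma \ref{meridian} and induction on $|k|$. If $s\notin\Z$, each $W_i$ has slope in $(j,j+1)$, so it has a unique core of twisting $j$. Each $W_i'$ has slope at least $j$ and contains such a core, so all these cores are isotopic. If $s\in\Z$, each $W_i$ has slope $j$ and each $W_i'$ contains a core of twisting $j-1$. That core is a simple stabilisation of a core of $W_i$ and of a core of $W_{i+1}$.
\end{proof}

For $m\geq1$, an {\em $m$-region} is a region $U$, possibly disconnected, whose boundary is non-empty and in standard form with vertical rulings of twisting $-m$. Let $\mu_i$ be the boundary curves of a section of $U$, and let $2(k_if-m\mu_i)$ be the classes of the dividing sets. Put
\[
\kappa(U)=\sum k_i-\chi(\text{base of }U).
\]
This does not depend on the section, and equals $k-1$ for a tube. By edge rounding, $\kappa$ is unchanged when $U$ is cut along a ruled annulus. It vanishes if $\xi$ is tangent to the fibres of $U$. If $U'$ is the closure of $M\setminus U$, then
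\begin{equation}\label{euler}
\kappa(U)+\kappa(U')=2g-2-me .
\end{equation}
This is the usual count of \cite{Gi01,H2}.

A convex vertical annulus in $U$ with boundary on rulings is {\em good} if it carries a Legendrian fibre of twisting $-m+1$, or is ruled by Legendrian fibres of twisting $-m$. Good annuli are dense by Lemma \ref{annulus}.

\begin{lemma}\label{rigid}
If an $m$-region $U$ contains no Legendrian fibre of twisting greater than $-m$, then $\kappa(U)\geq0$. If moreover $m\geq2$ or $\kappa(U)=0$, then $\xi|_U$ is tangent to the fibres of a fibration extending the rulings.
\end{lemma}

\begin{proof}
All good annuli are ruled. Cut $U$ along them into tubes, so that $\sum(k_i-1)=\kappa(U)$. A tube with $k_i<0$ has a core of twisting $0$. A tube with $k_i\geq2$ has a core of twisting $-\lceil m/k_i\rceil$, which exceeds $-m$ if $m\geq2$. So all $k_i\geq1$, with equality in the two stated cases. A tube with $k_i=1$ is the standard neighbourhood $\ker(\cos m\theta\,dx-\sin m\theta\,dy)$, which is fibred by Legendrian circles. So is a neighbourhood of a ruled annulus.
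\end{proof}

\section{Circle actions}

An invariant contact form is locally $\beta+u\,d\theta$, with $\Gamma=\{u=0\}$. Over $\Sigma_\pm$ it defines a connection $d\theta+\lambda$, where $\lambda=\beta/u$. The curvature $d\lambda$ is an area form, of infinite area near $\Gamma$. We take the fibres to have length $1$.

The form $\beta$ does not vanish on $T\Gamma$, so sliding $p$ along $\Gamma$ in one direction is a positive Legendrian isotopy of $K_p$. The positive and negative transverse push-offs of $K_p$ are nearby fibres over $\Sigma_+$ and $\Sigma_-$. All Legendrian orbits have twisting $0$, and rotation number $0$ with respect to invariant sections of $\xi$. We need three known facts.
\begin{itemize}
\item[(L1)] Two invariant contact structures with the same $\Sigma_\pm$ are equivariantly isotopic, by an isotopy which preserves $\Gamma$ and is stationary on open sets where the forms agree \cite{Lu}.
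\item[(L2)] An invariant structure over a compact subsurface $S\subset S'$ extends over $S'$ with any prescribed extension of $\Gamma$ and of the signs, provided that every component of $S'\setminus S$ meets the new dividing set. (The infinite area near $\Gamma$ removes the obstruction from Stokes' formula.)
\item[(G)] An invariant structure on $M$ is universally tight if and only if no component of $\Gamma$ is contractible. If it is tight and some component is contractible, then $\Gamma$ is connected \cite[Proposition 4.1]{Gi01}.
\end{itemize}
Disjoint chords of a disc can be joined outside the disc into a single proper line. By (L1) and (L2), an invariant structure over a disc whose dividing set consists of chords therefore embeds equivariantly in $J^1(S^1)$. In particular it is tight, and its cores have twisting at most $0$ by Theorem \ref{kanda}.

The next lemma is a relative form of an argument from \cite{Gi01,H2}. All actions below are free, preserve $\xi$, and have an orbit fibration isotopic to $\pi$.

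\begin{lemma}\label{action}
Let $Y$ be a non-empty region with a circle action, such that each component of $\partial Y$ contains a Legendrian orbit. After $Y$ is shrunk slightly, the action extends to $M$. In particular, a fibre link whose components have twisting $0$ consists of Legendrian orbits of some action.
\end{lemma}

\begin{proof}
Suppose a component of the complement of $Y$ is not a solid torus. Choose in it a non-separating vertical annulus which is invariant near its ends, and whose base arc crosses the dividing set near each end. The part between the two resulting Legendrian orbits can be made convex. Its dividing curves are closed, hence vertical. By flexibility we make its characteristic foliation invariant, and the action then extends to a neighbourhood of the annulus. The new boundary tori again contain Legendrian orbits.

We are left with solid tori having longitudinal dividing curves. A tight structure on such a torus is determined, relative to the boundary, by the chords dividing a convex meridian disc \cite{H1,El}. By (L2), the same chords are realised by a tight invariant structure with the given boundary. For the last assertion, start from the rotation actions on standard neighbourhoods of the components.
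\end{proof}

\begin{prop}\label{vot}
Suppose that $\tmax\geq0$ and that $\xi$ is not universally tight.
\begin{enumerate}
\item Every fibre link with components of twisting $0$ is isotopic to a multiple copy. In particular, parallel fibres of twisting $0$ are isotopic.
\item We have $e\geq2g$, and $\tmax=0$ if $e>2g$.
\item If $e=2g$, then $\tmax=1$, all maximal fibres have the same rotation number, and each fibre of twisting $0$ is a stabilisation of a maximal one. A maximal fibre $F$ has no parallel fibre of non-negative twisting, and outside $N(F)$ the structure is tangent to a fibration with fibres of twisting $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By (G), the dividing set of every action is a single contractible circle. So (1) follows from Lemma \ref{action} by sliding the orbits together.

Let $K$ have twisting $0$ and make it an orbit. Let $\Sigma_0$ be the side of $\Gamma$ which is not a disc. Over a disc of area $a$ in $\Sigma_0$, or in its universal cover, $\xi$ is the standard tight solid torus of slope $-1/a$. Hence the part of $M$ over $\Sigma_0$ contains a fibre $L$ of twisting $-1$, and none of twisting $0$. In that part, attach to $\partial N(L)$ a system of $2g$ good annuli which cuts $\Sigma$ into a disc. These annuli are ruled. By \eqref{euler}, their complement is a tube with $m=1$ and $k=2g-1-e$, and $K$ is a core of it. Its slope is thus non-negative, which gives $e\geq2g$. If $e=2g$, it is a standard neighbourhood of a fibre of twisting $1$, and $K$ is a stabilisation of that fibre.

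Now let $\tw(F)=j\geq1$. By (1), a parallel fibre of twisting $0$ would be isotopic to both $S_+^jF$ and $S_-^jF$, which have different rotation numbers. So $F$ has no parallel fibre of non-negative twisting. If $j=1$, the complement of $N(F)$ is a $1$-region with $\kappa=2g-e$. Lemma \ref{rigid} then gives $e=2g$ and the required fibration. This proves (2).

The vector field tangent to this fibration extends to a trivialisation $\tau_F$ of $\xi$ over $M$, since the relative Euler class of $N(F)$ vanishes. The rulings, and hence $F$, have rotation number $0$ with respect to $\tau_F$. The fibre is torsion in homology, so all trivialisations give the same rotation numbers. Thus all fibres of twisting $1$ have the same $r$. This excludes $j\geq2$, because $S_+^{j-1}F$ and $S_-^{j-1}F$ would not.
\end{proof}

\section{The complex of Legendrian fibres}

In this section, either $\tmax<0$ or $\xi$ is as in Proposition \ref{vot}. A {\em big tube} is a standard neighbourhood of a fibre of twisting $1$. Big tubes exist only for exceptional $\xi$.

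\begin{dfn}
Let $U$ be a region and $1\leq m\leq\infty$. The vertices of $\K_m(U)$ are the big tubes and the Legendrian fibres with $-m<\tw\leq0$ which lie in the interior of $U$ and are vertical in $U$. Finitely many vertices span a simplex if they are vertical together in $U$, the fibres and the boundaries of the tubes are pairwise disjoint, and the fibres of negative twisting lie outside the tubes.
\end{dfn}

Vertices are actual knots and tubes, not isotopy classes. If $\sigma$ is a vertical system of surfaces or fibres, $\K_m(U\setminus\sigma)$ is the union of the complexes of the complements of smaller and smaller neighbourhoods of $\sigma$. Three properties follow from the definition.
\begin{itemize}
\item[(K1)] The complex of a disjoint union is the join of the complexes.
\item[(K2)] Fibres which are isotopic in $U$ lie in the same component, because $C^1$-close ones have a common neighbour on a standard torus. The same holds for a fibre and its stabilisations of twisting greater than $-m$, and for a big tube and the simple stabilisations of its core. Big tubes with isotopic cores are joined through nested big tubes.
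\item[(K3)] Suppose that $\partial U$ or a surface of $\sigma$ carries a Legendrian fibre with $-m<\tw\leq0$. Then small translates of it cone off every finite subcomplex of $\K_m(U\setminus\sigma)$, which is therefore contractible.
\end{itemize}

The following is a low-dimensional form of Quillen's fibre lemma \cite{Q}.

\begin{lemma}\label{descent}
Let $X$ and $Y$ be simplicial complexes. To each simplex $\sigma$ of $X$ assign a subcomplex $Y_\sigma\subset Y$, with $Y_\sigma\subset Y_{\sigma'}$ whenever $\sigma'\subset\sigma$. Suppose that $X$ is connected, that the $Y_\sigma$ are non-empty and cover $Y$, and that $Y_B$ is connected for each vertex $B$. Then $Y$ is connected.

Suppose in addition that $X$ is simply connected, that $Y_\sigma$ is connected for each edge $\sigma$, and that $X_y=\{\sigma: y\in Y_\sigma\}$ is connected for each vertex $y$ of $Y$. Then a covering of $Y$ which is trivial over every $Y_B$ is trivial.
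\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $\Lambda_B$ be the set of sections over $Y_B$. For an edge $BB'$, restriction to $Y_{BB'}$ identifies $\Lambda_B$ with $\Lambda_{B'}$. These identifications are compatible around each triangle $\sigma$, because $Y_\sigma\neq\emptyset$. They define a covering of $X$, which is trivial. Each of its sections is a family of sections over the $Y_B$. These agree at every vertex $y$, because $X_y$ is connected.
\end{proof}

We apply this with $X=X(\mathcal S)$ and $Y_\sigma=\K_m(U\setminus\sigma)$, for a dense family of vertical annuli or tori. The $Y_\sigma$ cover $Y$, since a curve or arc in the base can be isotoped off finitely many points and discs. Each $X_y$ is connected. Indeed, two isotopic curves or arcs which avoid a point or disc are related by isotopies avoiding it and by moves across it. Each such move replaces a curve by a disjoint one, and the isotopies can be discretised by Lemma \ref{discrete}.

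\begin{prop}\label{connected}
Let $U$ be an $m$-region satisfying one of the following:
\begin{enumerate}
\item $\kappa(U)<0$;
\item $-m<\tmax<0$, and $\xi$ is tangent to the fibres outside $U$.
\end{enumerate}
Then $\K_m(U)$ is non-empty and connected.
\end{prop}

\begin{proof}
Non-emptiness follows from Lemma \ref{rigid}. In case (2) we have $m\geq2$, so an empty complex would make $\xi$ tangent to a fibration of $M$, forcing $\tmax=-m$. For connectedness we use induction on the first Betti number of the base. Both hypotheses survive cutting along a ruled annulus.

Suppose that $U$ is a union of tubes. If two of them have non-empty complexes, we conclude by (K1). Otherwise only one tube $W$ matters.

In case (1), $W$ is a tube with $k<0$. Its slope is positive, and less than $2$ by Proposition \ref{vot}. By Lemma \ref{cores}, its cores of maximal twisting are isotopic, or have twisting $1$ and are linked by common stabilisations of twisting $0$. Every core is a stabilisation of one of them, so (K2) applies.

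In case (2), the other tubes have $k=1$, so $W$ has $k=2g-1-me$ by \eqref{euler}, and $k\geq2$. If its slope is not an integer, we conclude as before. If it is an integer $-j$, then $m=jk$, and the common stabilisations of Lemma \ref{cores} have twisting $-j-1$. This exceeds $-m$ unless $k=m=2$. That is impossible, because $2g-1-me$ is odd when $m$ is even.

If $U$ is not a union of tubes, apply Lemma \ref{descent} to the good annuli in a non-separating class. For a vertex $B$, the complex $\K_m(U\setminus B)$ is connected, by (K3) or by induction. For any simplex $\sigma$, the complex $\K_m(U\setminus\sigma)$ is non-empty, by (K3) or by the first paragraph.
\end{proof}

Put $m_0=1-\tmax$ if $\tmax<0$, and $m_0=1$ otherwise. Let $m\geq m_0$, and let $\sigma$ be a fibre link whose components have twisting $-m$. Then Proposition \ref{connected} applies to the complement of $N(\sigma)$: when $\tmax\geq0$, this complement has $\kappa=2g-2-me<0$. Hence
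\begin{equation}\label{link}
\K_m(M\setminus\sigma)\ \text{ is non-empty and connected.}
\end{equation}

\begin{prop}\label{global}
The complex $\K_\infty(M)$ is connected and simply connected, and $\K_{m_0}(M)$ is connected.
\end{prop}

\begin{proof}
Apply Lemma \ref{descent} to all vertical tori in one non-separating class. Each $\K_\infty(M\setminus\sigma)$ is contractible, since a Legendrian fibre of negative twisting in a thin collar of $\sigma$ cones off any given finite subcomplex. This proves the first claim.

Let $m\geq m_0$, and take a path in $\K_{m+1}(M)$ with ends in $\K_m(M)$. By \eqref{link}, we can insert a vertex of $\K_m(M)$ between any two consecutive vertices of twisting $-m$. Again by \eqref{link}, we can then go around each vertex $L$ of twisting $-m$ inside $\K_m(M\setminus L)$. The second claim follows by descending induction on $m$.
\end{proof}

\begin{prop}\label{destab}
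A Legendrian fibre link with no component of twisting $1$ is a stabilisation of a link whose components all have twisting $1-m_0$. If one component has twisting $1$, it is a stabilisation of a link whose other components have twisting $-1$.
\end{prop}

\begin{proof}
Let $-m$ be the lowest twisting of a component, and suppose that the link is not yet of the stated form. We find a fibre $K$ parallel to the link with $-m<\tw(K)\leq0$. If some component has $|\tw|<m$, take $K$ on its standard torus. Otherwise all components have twisting $-m$, and we use \eqref{link}. Lemma \ref{annulus}, applied to an annulus from a lowest component to $K$, destabilises the link. Repeat.
\end{proof}

\section{Legendrian fibres with $\tmax<0$}

\begin{proof}[Proof of Theorems \ref{knots}, \ref{graph} and \ref{links} for $\tmax<0$]
Write $\tmax=-n$. The vertices of $\K_{m_0}(M)$ are the maximal fibres. Adjacent ones bound a ruled annulus by Lemma \ref{annulus}, so they are isotopic. By Proposition \ref{global}, there is a single maximal class.

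Let $L=(L_1,\dots,L_l)$ have maximal components. Ruled annuli between consecutive components show that $L$ consists of fibres of a solid torus $D^2\times S^1$ with contact structure $\ker(\cos n\theta\,dx-\sin n\theta\,dy)$. The space of ordered configurations in $D^2$ is connected. So $L$ is isotopic to a fixed configuration in an arbitrarily small standard neighbourhood of $L_1$, and is therefore unique.

By Proposition \ref{destab}, every Legendrian fibre link is a stabilisation of this one. The classical invariants determine the stabilisations applied to each component.
\end{proof}

\section{Legendrian fibres with $\tmax=0$}

In this section $\xi$ is invariant and $\Gamma\neq\emptyset$.

\begin{prop}\label{orbits}
If $\xi$ is not exceptional, then $\tmax=0$ and every Legendrian fibre link is isotopic to a stabilisation of a link of Legendrian orbits.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is contractible. By Propositions \ref{vot} and \ref{global}, $\tmax=0$ and all maximal fibres are isotopic. The claim then follows from Propositions \ref{destab} and \ref{vot}(1).

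From now on no component of $\Gamma$ is contractible. A Legendrian fibre lifts to a core over a disc with chords in the universal cover of $\Sigma$, so $\tmax=0$.

\smallskip\noindent
{\em Step 1: if a curve $c$ meets $\Gamma$ essentially, every convex torus isotopic to $\pi^{-1}(c)$ has vertical dividing curves.}
Pass to the annular cover of $\Sigma$ associated with $c$. The torus lifts, and lies over a compact annulus. There the dividing set consists of arcs, some of which cross the annulus. Each boundary parallel arc, starting with the innermost, can be absorbed into a neighbouring arc by a cap outside the annulus. By (L1) and (L2), we can therefore embed this piece in $(T^3,\xi_n)$, with fibres in the $x$-direction and our torus isotopic to $\{y=0\}$. Its Legendrian divides have twisting $0$, so they have direction $(\pm1,0,0)$ by Theorem \ref{kanda}.

\smallskip
Choose a non-separating curve $c$ which meets $\Gamma$ essentially, and such that every essential curve meets $c$ or $\Gamma$ essentially. Given a Legendrian fibre link, take a convex torus isotopic to $\pi^{-1}(c)$, disjoint from the link and vertical together with it. By Step 1 it carries a fibre of twisting $0$. Lemma \ref{annulus} then destabilises the link until all its components have twisting $0$. By Lemma \ref{action}, it now consists of orbits of some action.

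For an action $\mathcal A$, let $\mathcal L(\mathcal A)$ be the set of isotopy classes of links of its Legendrian orbits. It remains to show that this set does not depend on $\mathcal A$.

\smallskip\noindent
{\em Step 2: every component $\gamma$ of the dividing set of $\mathcal A$ meets $c$ essentially.}
The curve $\gamma$ is essential by (G). Tori over nearby parallel curves have linear, non-vertical characteristic foliations, so they perturb to convex tori with non-vertical dividing curves. By Step 1, $\gamma$ does not meet $\Gamma$ essentially. Hence it meets $c$ essentially.

\smallskip\noindent
{\em Step 3.}
Let $\mathcal S$ be the family of convex tori isotopic to $\pi^{-1}(c)$ which have non-singular characteristic foliation, and are invariant under a circle action defined near them. It is dense, by Step 1 and flexibility. For $T\in\mathcal S$, let $\mathcal L(T)$ be the set of classes of links obtained by taking multiple copies of some closed leaves of $T$, and labelling the components in any order.

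If an action $\mathcal A$ preserves $T$, the closed leaves of $T$ are Legendrian orbits. By Step 2, the components of any link of Legendrian orbits can be slid next to them. So $\mathcal L(\mathcal A)=\mathcal L(T)$. Every action preserves some member of $\mathcal S$, and by Lemma \ref{action} any two disjoint members are preserved by a common action. Since $X(\mathcal S)$ is connected, $\mathcal L(\mathcal A)$ does not depend on $\mathcal A$.
\end{proof}

We now distinguish orbits. As in \cite[Proposition 5.7]{Gh}, we glue on a piece which makes one complement tight and the other overtwisted.

\begin{lemma}\label{separate}
Consider an invariant structure over a surface $S\neq S^2$, with no contractible dividing curve. If the fibres over $p,q\in S_\pm$ are transversely isotopic, then $p$ and $q$ lie in the same component of $S_\pm$. If $K_p$ and $K_q$ are isotopic, then $p$ and $q$ lie in the same component of $\Gamma$.
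\end{lemma}

\begin{proof}
Lift the isotopy to the universal cover of $S$. It takes place over a disc $D$ with chords. A chord is determined by its two adjacent regions, so the second claim follows from the first by taking push-offs.

Suppose that $p$ and $q$ lie in different positive regions of $D$; the negative case is symmetric. Let $R$ be the region containing $p$. By (L2), extend the structure over the plane so that each arc of $R\cap\partial D$ is capped by a half disc, and all chords not bounding $R$ run off to infinity. Then $R$ becomes a disc $R'$, and $\partial R'$ is the only closed dividing curve. The isotopy gives a contactomorphism between the complements of the fibres over $p$ and over $q$.

The first complement is universally tight. Indeed, a compact subset of its universal cover lies over a disc with chords, so it embeds in $J^1(\R)$.

For the second, take a curve $\delta$ parallel to $\partial R'$ in the adjacent negative region. As $\delta$ approaches $\partial R'$, the integral $\int_\delta\lambda$ becomes infinite. This region also borders another dividing curve, near which it has infinite area. Pushing a finger of $\delta$ towards that curve, we can make $\int_\delta\lambda=0$. Then $\delta$ lifts to a Legendrian unknot with Thurston-Bennequin invariant $0$, lying over a disc which misses $q$. So the second complement is overtwisted, a contradiction.
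\end{proof}

The next two lemmas hold for every tight invariant $\xi$, including the exceptional one.

\begin{lemma}\label{order}
The cyclic order of the Legendrian orbits over one component of $\Gamma$ is an isotopy invariant of the link.
\end{lemma}

\begin{proof}
Otherwise there are points $p_1,p_2,p_3$, in this positive order on a component $\gamma$, and a coorientation preserving contactomorphism which preserves $K_{p_1}$ and exchanges $K_{p_2}$ with $K_{p_3}$. Sliding along $\gamma$ is a positive isotopy from $K_{p_2}$ to $K_{p_3}$ which avoids $K_{p_1}$. Followed by its image, it gives a positive loop in the complement of $K_{p_1}$.

Lift this loop over the universal cover of $\Sigma\setminus p_1$, where the dividing set consists of lines. By Lemma \ref{separate}, the lift ends over the line on which it starts. That line contains only one lift of $p_2$, so the lift is a loop. It lies over a disc with chords, so we obtain a positive loop in $J^1(S^1)$ based at the $1$-jet of a function. No such loop exists \cite[Theorem 1]{CFP}.
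\end{proof}

\begin{lemma}[{compare \cite[Proposition 5.5]{Gh}}]\label{move}
Let $p,q\in\Gamma$ be joined by an arc with interior in $\Sigma_\pm$. Then $S_\mp K_p$ and $S_\mp K_q$ are isotopic over any neighbourhood of the arc.
\end{lemma}

\begin{proof}
Take the arc in $\Sigma_+$, and a disc around it containing just two chords. The annulus over the arc is convex, with one closed dividing curve. Legendrian realise a vertical curve which crosses this dividing curve twice. It is a simple stabilisation of both $K_p$ and $K_q$, with the same sign because $r(K_p)=r(K_q)$. If the sign were positive, the negative push-offs of $K_p$ and $K_q$ would be isotopic over the disc. This contradicts Lemma \ref{separate}. The case of $\Sigma_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorems \ref{knots}, \ref{graph} and \ref{links} for $\tmax\geq0$ and $\xi$ not exceptional]
By Proposition \ref{orbits}, it suffices to compare links with components $S^{a_i,b_i}K_{p_i}$. The pairs $(a_i,b_i)$ are fixed by the classical invariants. The following data are also invariants:
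\begin{itemize}
\item for $a_i=b_i=0$, the component of $\Gamma$ containing $p_i$, and the cyclic orders of these points;
\item for $a_i=0<b_i$, the component of $\Sigma_+$ adjacent to $p_i$;
\item for $b_i=0<a_i$, the component of $\Sigma_-$ adjacent to $p_i$.
\end{itemize}
This follows from Lemmas \ref{separate} and \ref{order}, because $S_\mp$ does not change the push-off over $\Sigma_\pm$. When $\Gamma$ is contractible, only the cyclic order carries information.

Conversely, Lemma \ref{move} moves a component with $b_i>0$ to any free point on the boundary of the adjacent component of $\Sigma_+$, without touching the others. The same holds for $a_i>0$ and $\Sigma_-$. A component with $a_i,b_i>0$ can thus be moved to any free point of $\Gamma$, since $\Sigma$ is connected. In particular, stabilised components can be moved out of the way while the unstabilised ones slide along $\Gamma$. So the data above determine the link.
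\end{proof}

\section{Legendrian fibres with $\tmax=1$}

In this section $\xi$ is exceptional, $G=G(\xi)$, and maximal fibres are given rotation number $0$. By Propositions \ref{destab} and \ref{vot}, every Legendrian fibre is a stabilisation of a maximal one.

Subdivide each edge of $G$ at its midpoint. Send a fibre of twisting $0$ to its class, and a big tube to the midpoint of the edge given by its core. This defines a simplicial map $\rho\colon\K_1(M)\to G$. Indeed, by Proposition \ref{vot}, the fibres of a simplex are isotopic to each other, and its tubes are nested and contain those fibres. The map is surjective, and by (K2) the preimage of each vertex and of each midpoint is connected. In particular, $G$ is connected by Proposition \ref{global}.

\begin{prop}\label{valence}
Every vertex of $G$ has infinite valence.
\end{prop}

\begin{proof}
Let $F$ be maximal, and let $\tau=\tau_F$ be the trivialisation from the proof of Proposition \ref{vot}. We claim that a coorientation preserving contactomorphism $\varphi$ with $\varphi(F)=F$ preserves the homotopy class of $\tau$.

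We may assume that $\varphi$ preserves $N(F)$. The complement $U$ is the bundle of cooriented contact elements of a one-holed surface. For a non-separating curve $\delta$ in that surface, the conormal lift $\ell_\delta$ has $\tau$-rotation number $0$, and twisting $0$ relative to the torus over $\delta$. The image of this torus under $\varphi$ is incompressible in $U$, hence isotopic to a vertical torus. Lift it over the corresponding annular cover. A compact part of this cover embeds in $(T^3,\xi_1)$, with $\tau$ going to $\partial_z$.

There $\varphi(\ell_\delta)$ becomes a linear curve of twisting $0$. It has $c_3=0$ by Theorem \ref{kanda}, so by Proposition \ref{orbits} it is isotopic to an orbit of a translation action. Hence its $\tau$-rotation number is $0$. Thus $\tau$ and $\varphi^*\tau$ agree along every $\ell_\delta$. These curves generate $H_1(M)$ modulo torsion, which proves the claim.

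Now represent the given vertex by an orbit $K$ of an action, and let $F$ be a destabilisation of $K$. Let $\Sigma_0$ be the side of $\Gamma$ which is not a disc. Represent $u\in H^1(\Sigma;\Z)$ by a map $\Sigma\to S^1$ equal to $1$ near the complement of $\Sigma_0$. The corresponding gauge transformation, corrected by (L1), is a contactomorphism $\varphi_u$ which fixes $K$.

Since $K$ has $\tau$-rotation number $\pm1$, the field $\tau$ turns exactly once along each orbit, relative to invariant sections. So over $\Sigma_0$ its projection defines a map to the unit tangent bundle, of degree $\pm1$ on fibres. Composing with $\varphi_u$ changes this map by $\pm u$. Hence $\varphi_u$ translates the homotopy classes of trivialisations by $\pm\pi^*u$, with a sign independent of $u$.

Each $\varphi_u(F)$ is a destabilisation of $K$. Suppose that $\psi\varphi_u(F)=\varphi_{u'}(F)$ with $\psi$ contact isotopic to the identity. The claim, applied to $\varphi_{u'}^{-1}\psi\varphi_u$, gives $u=u'$.
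\end{proof}

\begin{lemma}\label{punctured}
Let $W$ be a tube with slope in $(0,1)$, and let $K$ be a core of twisting $-j<0$. Then $\K_j(W\setminus K)$ is connected.
\end{lemma}

\begin{proof}
Write the slope as $m/|k|$. If $m<j$, use (K3). If $m=j$, the complement of $N(K)$ in $W$ is a $j$-region with $\kappa=k-1<0$, and Proposition \ref{connected} applies.

For $m>j$ we use induction on $|k|$. Note that $|k|>m\geq2$. An annulus from $\partial N(K)$ to any vertex contains a bypass, which thickens $N(K)$ to a standard neighbourhood $V$ of slope $-j+1$. The given vertex is adjacent to a Legendrian fibre on $\partial V$. So it suffices to connect vertices lying in two such neighbourhoods $V$ and $V'$.

Take the tubes of Lemma \ref{meridian}. Since $m\geq2$, either $\partial W$ has more than two dividing curves, or its slope is not a Farey neighbour of $0$. So every $W_i$ has slope in $(0,1)$, and $\K_j(W_i\setminus K)$ is connected by induction. Every $W_i'$ has non-negative slope, and thus contains a fibre of twisting $0$ parallel to $K$. This fibre is a common vertex of $\K_j(W_i\setminus K)$ and $\K_j(W_{i+1}\setminus K)$.
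\end{proof}

\begin{prop}\label{tree}
The graph $G$ is a tree.
\end{prop}

\begin{proof}
Let $\Lambda$ be the pull-back under $\rho$ of the universal cover of $G$. By the properties of $\rho$, a section of $\Lambda$ descends to a section over $G$. So it suffices to show that $\Lambda$ is trivial. By Proposition \ref{global}, it is enough to extend $\Lambda$ over $\K_\infty(M)$. Suppose that it has been extended over $\K_m(M)$.

\smallskip\noindent
{\em Claim: if $U$ is a connected $m$-region and $\xi$ is tangent to the fibres outside $U$, then $\Lambda$ is trivial over $\K_m(U)$.}

First let $U$ be a tube. By \eqref{euler}, its slope is $m/(2gm-2g+1)$. If $m=1$, then $U$ is a big tube, and slightly smaller copies of it cone off every finite subcomplex.

If $m\geq2$, the slope lies in $(0,1)$. Then $U$ contains no big tube, and its cores of twisting $0$ are isotopic by Lemma \ref{cores}. So $\rho$ is constant on $\K_1(U)$, and $\Lambda$ is trivial there. We show that, for $j<m$, every section over $\K_j(U)$ extends over $\K_{j+1}(U)$. It extends to a new vertex $K$, compatibly with all edges from $K$ to $\K_j(U)$, by Lemma \ref{punctured}.

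The extension is compatible with a new edge $KK'$ provided that $K\cup K'$ has a parallel fibre in $\K_j(U)$. Apply Lemma \ref{annulus} to an annulus between $K$ and $K'$. Either it carries such a fibre, or it is ruled. In the second case it lies in a tube of slope $-j$, which is surrounded in $U$ by a torus of slope $0$, and that torus carries the required fibre. This proves the claim for tubes.

For general $U$, use induction on the first Betti number of the base, and apply Lemma \ref{descent} to the good annuli in a non-separating class. The complex $X$ is simply connected by Lemma \ref{discrete}. Each $\K_m(U\setminus\sigma)$ is non-empty and connected, by (K3) or by Proposition \ref{connected}(1). For a single annulus $B$, the covering is trivial over $\K_m(U\setminus B)$, by (K3) or by induction. The claim follows.

\smallskip
For a fibre $L$ of twisting $-m$, define $\Lambda_L$ to be the set of sections over $\K_m(M\setminus L)$. By the claim and \eqref{link}, evaluation identifies $\Lambda_L$ with the fibre of $\Lambda$ over each neighbour of $L$ in $\K_m(M)$. For two parallel such fibres, restriction to the connected complex $\K_m(M\setminus(L\cup L'))$ identifies $\Lambda_L$ with $\Lambda_{L'}$. For three, the identifications are compatible, because the corresponding complex in \eqref{link} is non-empty. This extends $\Lambda$ over $\K_{m+1}(M)$.
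\end{proof}

\begin{prop}\label{extremal}
Let $v,v'$ be vertices of $G$ with rotation number $\pm1$. If $S_\pm^mv=S_\pm^mv'$ for some $m\geq0$, then $v=v'$.
\end{prop}

\begin{proof}
We treat the positive sign. Call a fibre {\em extremal} if $\tw\leq0$ and $r=1-\tw$. Such a fibre is a positive stabilisation of some vertex, and its destabilisations of non-positive twisting are extremal. We prove the following by induction on $m$: an extremal fibre $L$ of twisting at least $-m$ comes from a unique vertex $v(L)$, and parallel such fibres come from the same vertex. For $m=0$ this is Proposition \ref{vot}(1).

Let $\tw(L)=-m<0$. No big tube is a vertex of $\K_m(M\setminus L)$. Otherwise $L$ would be a stabilisation of a ruling $S_+S_-F$, by Propositions \ref{destab} and \ref{vot} and Lemma \ref{annulus}, and would not be extremal.

For a vertex $K$ of $\K_m(M\setminus L)$, a convex vertical annulus from $\partial N(L)$ to $\partial N(K)$ carries an extremal destabilisation $C$ of $L$. Disjoint annuli which are vertical together give parallel curves $C$, hence the same $v(C)$ by induction. Two annuli for the same $K$ are joined by a sequence of such pairs, by Lemma \ref{discrete} and the connectedness of the complex of arcs between two marked points. Adjacent vertices $K,K'$ admit such a pair of annuli as well. By \eqref{link}, $v(C)$ is therefore independent of all choices. Call it $v(L)$.

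If $K$ is itself extremal, then $v(K)=v(C)=v(L)$, because $K$ is parallel to $C$. Every simple destabilisation of $L$ is isotopic to such a $K$, which gives uniqueness. The same equality treats a parallel extremal fibre of higher twisting. Finally, let $L'$ be extremal, parallel to $L$, and of twisting $-m$. By Lemma \ref{annulus}, either $L$ and $L'$ are isotopic, or an extremal fibre of higher twisting is parallel to both. In both cases $v(L)=v(L')$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{knots}, \ref{graph} and \ref{links} for exceptional $\xi$]
There are only countably many Legendrian isotopy classes, so Propositions \ref{valence} and \ref{tree} give Theorem \ref{graph}(3). The class $S_+S_-F$ is the same for adjacent edges $F$, hence for all edges. Together with Proposition \ref{extremal}, this gives Theorem \ref{knots}.

Consider a link with a maximal component $F$. By Proposition \ref{destab}, we may assume that the other components have twisting $-1$. Since $F$ has no parallel fibre of twisting $0$, they are joined to $\partial N(F)$ by ruled annuli. They are thus fibres of a Legendrian fibration over an annulus bordering $N(F)$, and can be moved to rulings in any prescribed order. So such links, and their stabilisations on the other components, are determined by $F$ and the classical invariants.

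A link with no maximal component is a stabilisation of a multiple copy of a vertex $v$, by Propositions \ref{destab} and \ref{vot}. By Lemmas \ref{order} and \ref{move}, once $v$ is fixed it is classified by the classical invariants and the cyclic order of its components of twisting $0$. If some component satisfies $|r|=1-\tw$, its isotopy class determines $v$ by Proposition \ref{extremal}.

Otherwise, every component has been stabilised with the sign opposite to $r(v)$. Let $R_v$ be the multiple copy of $v$ with each component stabilised once with that sign. It remains to show that $R_v$ does not depend on $v$. Let $F$ be an edge at $v$, and let $R$ be the link of the same number of rulings on $\partial N(F)$. Add to $R$ a core of $N(F)$ representing $v$. By Propositions \ref{destab} and \ref{vot}, the resulting link is a stabilisation of a multiple copy of $v$. Comparing classical invariants gives $R=R_v$. Thus $R_v=R_{v'}$ for the two ends $v,v'$ of any edge, and $G$ is connected.
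\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I \textbf{324} (1997).

\bibitem{CFP} V. Colin, E. Ferrand and P. Pushkar, \emph{Positive isotopies of Legendrian submanifolds and applications}, Int. Math. Res. Not. (2017), arXiv:1004.5263.

\bibitem{CGH} V. Colin, E. Giroux and K. Honda, \emph{On the coarse classification of tight contact structures}, arXiv:math/0305186.

\bibitem{DET} J. Dalton, J. Etnyre and L. Traynor, \emph{Legendrian torus and cable links}, arXiv:2107.12323.

\bibitem{El} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem{EF} Y. Eliashberg and M. Fraser, \emph{Classification of topologically trivial Legendrian knots}, CRM Proc. Lecture Notes \textbf{15} (1998).

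\bibitem{EH} J. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001).

\bibitem{Gh} P. Ghiggini, \emph{Linear Legendrian curves in $T^3$}, arXiv:math/0402005.

\bibitem{Gi91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991).

\bibitem{Gi00} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000).

\bibitem{Gi01} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem{GM} E. Giroux and P. Massot, \emph{On the contact mapping class group of Legendrian circle bundles}, Compos. Math. \textbf{153} (2017), arXiv:1506.01162.

\bibitem{Ha} A. Hatcher, \emph{Spaces of incompressible surfaces}, arXiv:math/9906074.

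\bibitem{H1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{H2} K. Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. \textbf{55} (2000).

\bibitem{H3} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. \textbf{115} (2002).

\bibitem{Ka} Y. Kanda, \emph{The classification of tight contact structures on the 3-torus}, Comm. Anal. Geom. \textbf{5} (1997).

\bibitem{LS} P. Lisca and A. Stipsicz, \emph{Tight, not semi-fillable contact circle bundles}, Math. Ann. \textbf{328} (2004), arXiv:math/0211429.

\bibitem{Lu} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977).

\bibitem{Ma} P. Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. \textbf{12} (2008), arXiv:0711.0377.

\bibitem{Mi} H. Min, \emph{The contact mapping class group and rational unknots in lens spaces}, arXiv:2207.03590.

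\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{Tr} L. Traynor, \emph{Legendrian circular helix links}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997).

\end{thebibliography}

\end{document}
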